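\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{Def}{Definition}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newenvironment{pf}{\par\noindent\textsc{Proof: }}{\hfill$\Box$\par\medskip}

\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\lsp}{\lambda_{\mathrm{SP}}}
\newcommand{\ls}{\lambda_\Sigma}

\title{Invertible terms with surjective pairing\\ and isomorphisms under type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The invertible terms of the untyped $\lambda\beta\eta$-calculus were
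determined by Dezani, Bergstra and Klop. Their analysis relies on the
Church--Rosser property, which is lost when surjective pairing is added.

\medskip

We characterise the invertible terms of the calculus with surjective
pairing: they are the composites of erasures of simply typed
isomorphisms. More generally, if any set of isomorphisms is postulated
between types built with $\to$ and $\times$, then every invertible term
is assembled from the postulated isomorphisms and the canonical ones.
Hence the four classical equations for type isomorphism remain complete
under arbitrary hypotheses, and every algebra satisfying them is the
algebra of isomorphism classes of non-terminal objects of a cartesian
closed category.

\medskip

The proof uses neither confluence nor normalisation. It rests on a
relational model whose points are labelled by conversion classes.
\end{abstract}

\section{Introduction}

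\paragraph{Invertible terms.}
A $\lambda$-term $M$ is invertible if $M\circ N=N\circ M=\I$ for some
$N$, where $M\circ N=\lambda x.M(Nx)$ and $\I=\lambda x.x$. Modulo
$\beta\eta$, the invertible untyped terms are the finite hereditary
permutations. This was proved by Dezani~\cite{dezani} for normal forms
and by Bergstra and Klop~\cite{bk} in general. Bucciarelli, De Faveri,
Manzonetto and Salibra~\cite{bdms} have recently extended it to all
theories between $\beta\eta$ and Morris's observational theory.

This result underlies the theory of type isomorphisms~\cite{dicosmo}. In
the simply typed $\lambda$-calculus with products, isomorphism is
axiomatised by four equations~\cite{soloviev,bdl}, which we list with
the terms that realise them:
\begin{align*}
A\times B&\simeq B\times A && \lambda x.\pair{\pi_2x}{\pi_1x}\\
A\times(B\times C)&\simeq(A\times B)\times C &&
 \lambda x.\pair{\pair{\pi_1x}{\pi_1(\pi_2x)}}{\pi_2(\pi_2x)}\\
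(A\times B)\to C&\simeq A\to(B\to C) && \lambda xyz.x\pair yz\\
A\to(B\times C)&\simeq(A\to B)\times(A\to C) &&
 \delta=\lambda x.\pair{\lambda y.\pi_1(xy)}{\lambda y.\pi_2(xy)}
\end{align*}
We call these terms and their inverses \textit{canonical}. Bruce, Di
Cosmo and Longo~\cite{bdl} use the types to eliminate pairs before they
apply Dezani's theorem. Altenkirch's recent proof for arrow
types~\cite{alt} works on typed normal forms. Neither method applies to
untyped terms containing pairs.

\paragraph{Surjective pairing.}
The calculus $\lsp$ is the untyped $\lambda\beta\eta$-calculus with pairs,
projections and the equalities
$$\pi_1\pair MN=M\qquad\pi_2\pair MN=N\qquad\pair{\pi_1M}{\pi_2M}=M.$$
Its closed terms form the initial C-monoid of Lambek and Scott~\cite{ls}.
To our knowledge, the problem of describing its invertible terms has
remained unsolved. The obstacle is that the natural reduction is not
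confluent~\cite{klop}. Even conservativity over the pure calculus was
open until the work of de Vrijer~\cite{vrijer} for $\beta$ and of
St{\o}vring~\cite{stovring} for $\beta\eta$. St{\o}vring recovers
confluence by adding equalities such as
$\pi_i(\lambda y.M)=\lambda y.\pi_iM$. These identify $\delta$ with $\I$,
whereas $\delta$ has infinite order in $\lsp$ (section~\ref{transport}).
We work in $\lsp$ itself and prove:
\begin{quote}
\textit{A term is invertible in $\lsp$ if and only if it is equal to a
composite of erasures of isomorphisms of the simply typed
$\lambda$-calculus with products.}
\end{quote}

\paragraph{Type equations.}
An untyped term can be read as a term of a type $U$ equipped with two
unrelated isomorphisms $U\simeq U\to U$ and $U\simeq U\times U$. We treat
an arbitrary set $\Sigma$ of equations between types built with $\to$ and
$\times$. Both sides of an equation may be compound, and a type may have
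several unfoldings. Our main theorem says that postulating an isomorphism
for each equation of $\Sigma$ creates only the expected invertible terms.
Dezani's theorem concerns $\Sigma=\{U\simeq U\to U\}$, and the
completeness of the four equations is the case $\Sigma=\emptyset$. We
obtain their \textit{strong} completeness: an isomorphism follows from
$\Sigma$ in all cartesian closed categories only if it follows by
equational reasoning.

Statements of this kind are known without function types. The case of
products with no equation is treated in~\cite{dp}. The equation
$U\simeq U\times U$ leads to Thompson's group $V$~\cite{higman,statman}.
For a recursive type built from sums and products, see
Blass~\cite{blass}, Gates~\cite{gates} and Fiore~\cite{fiore}. In ring
theory, the counterpart is Bergman's theorem on adjoining a universal
isomorphism between projective modules~\cite{bergman}.

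\paragraph{The model.}
We replace head reduction by paths in a graph of conversion classes. The
central fact, an analogue of Britton's lemma in group theory, is that no
non-empty reduced path joins two terms headed by variables. We prove it
in the relational model with finite multisets (see~\cite{bem}), glued
over the term model. The same model, with some infinite points allowed,
gives the well-foundedness that normal forms would usually provide.

We then test an isomorphism on paths where only fresh variables are
supplied, and compare these paths with those of the inverse read
backwards. Both devices have precedents in game semantics, in Laurent's
zig-zag plays~\cite{laurent} and in de Lataillade's symbolic
plays~\cite{lataillade}. Finally we shorten the paths by elementary
changes of basis, as Higman does for first-order algebras~\cite{higman}.
The proofs do not depend on any of the results quoted above.

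\section{General definitions}

\subsection{The calculus $\ls$}\label{calc}

Types are given by $A::=X\mid A\to A\mid A\times A$, over any set of
atoms. Let $\Sigma$ be a set of equations between types. The calculus
$\ls$ is the simply typed $\lambda$-calculus with pairs and with
infinitely many variables of each type. It has two distinct constants
$e:A\to B$ and $\bar e:B\to A$ for each equation $A\simeq B$ of $\Sigma$.
We put $\bar{\bar e}=e$, and let $e$ range over all the constants.
Conversion is generated by $\beta$, $\eta$, the three equalities for
pairs, and $\bar e(e\,t)=t$.

\begin{Def}[structural term]
The \textbf{structural} terms form the least class that contains the
identities, the canonical terms and the constants, and is closed under
conversion, composition and the operations
$$f\times g=\lambda x.\pair{f(\pi_1x)}{g(\pi_2x)}\qquad\qquad
f\Rightarrow g=\lambda xy.g(x(fy)).$$
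\end{Def}

Structural terms are clearly invertible.

\paragraph{Example:}
Take $\Sigma=\{U\simeq U\to U,\ U\simeq U\times U\}$, with constants
$\mathsf{app}:U\to(U\to U)$ and $\mathsf{split}:U\to U\times U$, whose
inverses are $\mathsf{lam}$ and $\mathsf{pair}$. An untyped term $M$
translates to a term $M^*:U$ by $x^*=x$ and
\begin{align*}
(MN)^*&=\mathsf{app}\,M^*N^* & (\lambda x.M)^*&=\mathsf{lam}(\lambda x.M^*)\\
(\pi_iM)^*&=\pi_i(\mathsf{split}\,M^*) & \pair MN^*&=\mathsf{pair}\pair{M^*}{N^*}.
\end{align*}
In the other direction, \textbf{erasure} deletes the types and replaces
the constants by $\I$. Both translations preserve conversion, and the
erasure of $M^*$ is equal to $M$.

\medskip

Canonical terms make every type isomorphic to the product of a non-empty
list of product-free types. Replace each side of each equation by such a
product. Conjugating the constants gives mutually inverse translations
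between the old calculus and the new one, and they preserve conversion
and structural terms. So \textit{we assume that both sides of every
equation are products of product-free types}.

\subsection{Lists and bases}

From now on, terms are taken up to conversion unless we speak of raw
terms. We write $\FV(t)$ for the set of variables that are free in every
representative of $t$. If $x\notin\FV(t)$, renaming $x$ in a
representative does not change its class. So $t$ has a representative
avoiding any given finite set of variables outside $\FV(t)$, and the
effect of a substitution on $t$ depends only on its restriction to
$\FV(t)$.

A \textbf{list} of terms is a finite, possibly empty, sequence of terms of
product-free types. Its type is a list of types, and concatenation is
written with commas. We identify a term whose type is a side of an
equation with the list of its components. Every product-free type is
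$A\to X$ for a list $A$ and an atom $X$, so a term of this type can be
applied to a list. For lists $c=(c_i)_i$ and $d$, and a list $v$ of
variables, we put $c\,d=(c_i\,d)_i$ and $\lambda v.c=(\lambda v.c_i)_i$.
Lists of variables never contain repetitions.

A \textbf{map} $\varphi$ from a list of types $A$ to a list $B$ is a list
$\varphi(a)$ of type $B$, represented by terms whose free variables belong
to the list $a:A$. Maps compose by substitution.

\begin{Def}[basis]
Let $x$ be a list of variables. A list $b$ is a \textbf{basis} of $x$ if
there are a list of variables $z$, disjoint from $x$ and $\FV(b)$, and a
list $g$ in which no variable of $x$ is free, such that
$$g[b/z]=x\qquad\text{and}\qquad b[g/x]=z.$$
\end{Def}

The lists $b$ and $g$ may contain further free variables, and $z$ can be
renamed to avoid any finite set. If $b$ is a basis and $\varphi$ is an
invertible map, then $\varphi(b)$ is a basis with the same free variables.

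\subsection{Paths and sheets}

Let $t$ be a list whose components have types $A_i\to X_i$. A
\textbf{query} on $t$ is a pair $q=(i,s)$ of an \textbf{index} $i$ and an
\textbf{argument} $s:A_i$. We write $t\cdot q$ for the term $t_i\,s$, which
has atomic type.

\begin{Def}[port, path]
A \textbf{port} is a triple $(e,t,q)$, where $e:A\to B$ is a constant,
$t:A$, and $q$ is a query on $t$. It is a port \textbf{at} the term
$t\cdot q$.

A \textbf{step} consists of a departure port $(e,t,q)$ and an arrival port
$(\bar e,e\,t,q')$, where $q'$ is any query on $e\,t$. It leads from
$t\cdot q$ to $(e\,t)\cdot q'$. A \textbf{path} is a sequence of
consecutive steps from a given term. It is \textbf{reduced} if the arrival
port of each step differs from the departure port of the next.
\end{Def}

A step read backwards is a step. A substitution sends paths to paths, but
it may destroy reducedness.

\begin{Def}[trace]
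A \textbf{trace} $P$ from a list $t$ to a list $t'$ consists of two
queries $q,q'$ and a finite reduced path from $t\cdot q$ to $t'\cdot q'$.
Its \textbf{inputs} are $q$, followed by the queries of the arrival ports.
Its \textbf{outputs} are the departure ports, followed by $q'$. We write
$\inp(P)$ for the concatenation of the arguments of the inputs, and
$\out(P)$ for that of the arguments of the outputs.
\end{Def}

The length of a trace is its number of steps, so a trace of length $n$ has
$n+1$ inputs and $n+1$ outputs. The reversed trace $P^{-1}$ exchanges
$\inp$ and $\out$, up to the order of the components.

\begin{Def}[sheet]
A \textbf{sheet} is an unrooted tree whose nodes are labelled by terms of
atomic type. Each edge is labelled by a step between the labels of its
ends, with one port at each end. For every node, each port at its label
must occur at that node on exactly one edge.
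\end{Def}

The shortest route between two nodes of a sheet spells a reduced path.

\begin{Lem}\label{sheet}
Every reduced path, finite or infinite, lies in a sheet.
\end{Lem}

\begin{pf}
View the path as a linear tree. No port is used twice at the same node.
For every node and every unused port $(e,t,q)$ at its label, choose a
query on $e\,t$ and attach the resulting step, with a new node at its far
end. Such a query exists because $e\,t$ is a non-empty list and there are
variables of all types. Repeat this countably many times.
\end{pf}

\section{The model}

The model has two parameters: a set of pairwise disjoint sheets, and a set
of nodes of these sheets, which are called \textbf{marked}. No node is
marked except in section~\ref{descent}.

\subsection{Points}

\begin{Def}[point]
A \textbf{point} of a list $t$ is a quadruple $(q,a,u,m)$ where:
\begin{itemize}
\item $q$ is a query on $t$, and $a$ is a finite multiset of points of the
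argument of $q$;
\item $u$ is a node labelled $t\cdot q$;
\item $m$ assigns to each edge $\varepsilon$ of the sheet of $u$ a finite
multiset of points of $s$, where $s$ is the argument of the port of
$\varepsilon$ farther from $u$; almost all these multisets are empty.
\end{itemize}
The elements of $a$ and of the $m(\varepsilon)$ are the \textbf{children}
of the point. The definition is read coinductively, so that a point is a
finitely branching, possibly infinite tree. We require that, on every
infinite branch, all but finitely many points have a marked node. The set
of points of $t$ is written $|t|$.
\end{Def}

A quadruple meets the last requirement if and only if its children do.
The set $|t|$ is the disjoint union of the sets $|t_i|$, and a point of a
term of atomic type is just a pair $(u,m)$. For terms of arbitrary types
we put
\begin{align*}
|t|&=|\pi_1t|\sqcup|\pi_2t| &&\text{if }t:A\times B\\
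|t|&=\{(s,a,\xi)\mid s:A,\ a\text{ a finite multiset over }|s|,\ \xi\in|t\,s|\}
 &&\text{if }t:A\to B.
\end{align*}
On product-free types and their products, this agrees with the definition
above after regrouping the arguments.

Each constant $e$ acts on points. Let $(q,a,u,m)\in|t|$. There is exactly
one edge $\varepsilon$ that carries the port $(e,t,q)$ at $u$. Let $u'$ be
its other end and $(\bar e,e\,t,q')$ its other port. We define
$$e_*(q,a,u,m)=(q',\ m(\varepsilon),\ u',\ m[\varepsilon\mapsto a]).$$
This is a point of $e\,t$, because moving from $u$ to $u'$ changes the far
end of $\varepsilon$ and of no other edge. Applying $\bar e_*$ crosses
$\varepsilon$ again and undoes the exchange. So $e_*:|t|\to|e\,t|$ is a
bijection, with inverse $\bar e_*$.

\subsection{Interpretation of terms}

Let $\theta$ be a substitution. An \textbf{environment} is a finite
multiset of pairs $(x,\xi)$ with $\xi\in|x\theta|$. The sum of multisets
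is written $+$, and $x{:}a$ is the environment that pairs $x$ with each
element of $a$. If $R$ is a set of pairs made of an environment and a
point, let
$$R^!=\{(E_1+\dots+E_k,[\xi_1,\dots,\xi_k])\mid k\geq0,\ (E_i,\xi_i)\in R\}.$$
A raw term $M$ is interpreted by a set $\sem M_\theta$ of pairs $(E,\xi)$
with $\xi\in|M\theta|$:
\begin{align*}
\sem x_\theta&=\{(x{:}[\xi],\xi)\mid\xi\in|x\theta|\}\\
\sem e_\theta&=\{([\,],(t,[\xi],e_*\xi))\mid t\text{ in the domain type of }e,\ \xi\in|t|\}\\
\sem{\lambda x.M}_\theta&=\{(E,(s,a,\xi))\mid
 (E+x{:}a,\xi)\in\sem M_{\theta[x\mapsto s]},\ x\text{ not in }E\}\\
\sem{MN}_\theta&=\{(E+F,\xi)\mid(E,(N\theta,a,\xi))\in\sem M_\theta
 \text{ and }(F,a)\in\sem N_\theta^!\text{ for some }a\}.
\end{align*}
Pairs and lists are interpreted by disjoint union, and projections by
restriction to a summand.

\begin{Prop}\label{sound}
If $M$ and $N$ are convertible, then $\sem M_\theta=\sem N_\theta$ for all
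$\theta$.
\end{Prop}

\begin{pf}
An induction on $M$ gives the substitution property:
$(H,\xi)\in\sem{M[N/x]}_\theta$ if and only if $H=E+F$, with $x$ not in
$E$, and for some $a$
\begin{equation}\label{subst}
(E+x{:}a,\xi)\in\sem M_{\theta[x\mapsto N\theta]}\qquad\text{and}\qquad
(F,a)\in\sem N^!_\theta.
\end{equation}
The same holds for lists $x$ and $N$. This is the equality $\beta$. For
$\eta$, let $x$ not be free in $M$. Then
$(E+x{:}a,\xi)\in\sem{Mx}_{\theta[x\mapsto s]}$ exactly when
$(E,(s,a,\xi))\in\sem M_\theta$. The equalities for pairs are immediate.
We have $\sem{e\,M}_\theta=\{(E,e_*\xi)\mid(E,\xi)\in\sem M_\theta\}$,
which validates $\bar e(e\,M)=M$. Finally, each clause depends only on the
interpretations and the conversion classes of the immediate subterms, so
these equalities hold in any context.
\end{pf}

We omit $\theta$ when it is the identity. The environments of $\sem t$
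mention only variables of $\FV(t)$. For a query $q$ with argument $s$, the
clause for application gives
\begin{equation}\label{app}
(H,(u,m))\in\sem{t\cdot q}\iff
\exists E,F,a.\ \ H=E+F,\ \ (E,(q,a,u,m))\in\sem t,\ \ (F,a)\in\sem s^!.
\end{equation}

\begin{Lem}\label{bij}
Let $b$ be a basis of $x$.
\begin{enumerate}
\item No element of $\sem b$ has an empty environment.
\item For each $\xi\in|x|$ there is exactly one $\xi'$ such that
$(x{:}[\xi],\xi')\in\sem b$. We call it the \textbf{partner} of $\xi$.
\item $|b|$ is empty if and only if $|x|$ is.
\end{enumerate}
\end{Lem}

\begin{pf}
With $g$ and $z$ as in the definition of a basis, let
$$R=\{(a,\xi')\mid(x{:}a,\xi')\in\sem b\}\qquad
S=\{(a',\xi)\mid(z{:}a',\xi)\in\sem g_{[b/z]}\}.$$
Write $S\circ R$ for the set of all $(a,\xi)$ such that $(a,a')\in R^!$
and $(a',\xi)\in S$ for some $a'$. By~(\ref{subst}) and
proposition~\ref{sound}, the equalities $g[b/z]=x$ and $b[g/x]=z$ give
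$$S\circ R=\{([\xi],\xi)\mid\xi\in|x|\}\qquad
R\circ S=\{([\xi'],\xi')\mid\xi'\in|b|\}.$$
For $Y\subseteq|x|$, let $\hat R(Y)$ be the set of all $\xi'$ such that
$(a,\xi')\in R$ for some multiset $a$ over $Y$. Define $\hat S$ in the
same way. These are mutually inverse monotone functions between the two
power sets, which proves~3. They must preserve the empty set, which
proves~1. They must also preserve singletons, which proves uniqueness
in~2. Existence follows from $([\xi],\xi)\in S\circ R$.
\end{pf}

\subsection{Transport along a trace}\label{transport}

Let $P$ be a trace from $t$ to $t'$ that lies in a sheet of the model,
from a node $u$ to a node $u'$. An \textbf{entry point} of $P$ is a point
$(q,a,u,m)$ of $t$ where $q$ is the first input of $P$ and $m$ is empty
outside $P$. The children of an entry point $\xi$ form a finite multiset
$\ch(\xi)$ over $|\inp(P)|$, and every such multiset comes from exactly
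one entry point. An \textbf{exit point} is an entry point of $P^{-1}$. Its
node is $u'$ and its children are points of $\out(P)$.

\begin{Lem}\label{trans}
Let $\xi$ be an entry point of $P$, with $(E,\xi)\in\sem t$ and
$(F,\ch(\xi))\in\sem{\inp(P)}^!$. Then there are an exit point $\xi'$ and
environments $E',F'$ such that
$$(E',\xi')\in\sem{t'}\qquad(F',\ch(\xi'))\in\sem{\out(P)}^!\qquad E'+F'=E+F.$$
\end{Lem}

\begin{pf}
Let $u_0,\dots,u_n$ be the nodes of $P$ and $v_0,\dots,v_n$ their labels.
Let $\xi=(q,a,u_0,m_0)$, and write $F=F_0+\dots+F_n$ according to the
inputs. By~(\ref{app}) we have $(H_0,(u_0,m_0))\in\sem{v_0}$ with
$H_0=E+F_0$.

Suppose that $(H_{k-1},(u_{k-1},m_{k-1}))\in\sem{v_{k-1}}$, and that
$m_{k-1}$ differs from $m_0$ only on the edges already crossed. Let the
next edge $\varepsilon$ have ports $(e,w,p)$ and $(\bar e,e\,w,p')$, and
let $r$ be the argument of $p$. Since $v_{k-1}=w\cdot p$, (\ref{app})
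gives $H_{k-1}=K+F'_k$ and a multiset $a_k$ with
$$(K,(p,a_k,u_{k-1},m_{k-1}))\in\sem w\qquad(F'_k,a_k)\in\sem r^!.$$
Applying $e_*$ gives $(K,(p',m_0(\varepsilon),u_k,m_k))\in\sem{e\,w}$,
where $m_k=m_{k-1}[\varepsilon\mapsto a_k]$. By~(\ref{app}) again,
$(H_k,(u_k,m_k))\in\sem{v_k}$ with $H_k=K+F_k$. Thus
$H_k+F'_k=H_{k-1}+F_k$.

At the end of the path, (\ref{app}) applied to $v_n=t'\cdot q'$ gives
$H_n=E'+F'_{n+1}$ and the point $\xi'$. Take $F'=F'_1+\dots+F'_{n+1}$.
\end{pf}

\begin{Prop}\label{rigid}
Let $b$ and $c$ be bases of $x$.
\begin{enumerate}
\item A trace from $b$ to $b$ has length $0$, and its output equals its
input.
\item A sheet that has a node labelled $b\cdot q$ also has a node labelled
$c\cdot q'$ for some $q'$.
\item If there is a trace from a variable $w$ to the component $b_j$, then
$w\in\FV(b_j)$.
\end{enumerate}
\end{Prop}

\begin{pf}
For~1, suppose first that $b$ is a list of variables. Put the trace in a
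sheet, and apply lemma~\ref{trans} to the childless entry point $\xi$,
with $E=b{:}[\xi]$ and $F$ empty. Then $E'=b{:}[\xi']$ is contained in
$E$, so $\xi'=\xi$. Hence the two queries are equal, and so are the two
end nodes. As a sheet is a tree, the path is empty.

For a general basis, choose $z$ and $g$ so that no variable of $z$ is free
in the trace. The substitution $[g/x]$ is injective on terms in which $z$
is not free, since $[b/z]$ undoes it. It therefore turns the trace into a
trace from $z$ to $z$, and the first case applies.

For~2, use the model built on that sheet alone. There $|b|$ is non-empty,
and so is $|c|$ by lemma~\ref{bij}.

For~3, apply lemma~\ref{trans} to the childless entry point $\xi$, with
$E=w{:}[\xi]$ and $F$ empty. By lemma~\ref{bij}, $E'$ is not empty. So an
environment of $\sem{b_j}$ mentions $w$.
\end{pf}

In particular, distinct variables are not convertible.

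\paragraph{Example:}
In the calculus of the first example, write untyped terms for their
translations, and name a step by the constant of its departure port. Then
$$\delta x\xrightarrow{\mathsf{split}}\lambda y.\pi_1(xy)
\xrightarrow{\mathsf{app}}\pi_1(xy)\xrightarrow{\mathsf{pair}}xy
\xrightarrow{\mathsf{lam}}x$$
is a path. Joining $n$ instances of it gives a path from $\delta^nx$ to
$x$. This path is reduced, because no constant is followed by its inverse.
Hence $\delta^n\neq\I$ in $\lsp$ for all $n>0$.

\section{Traces between bases}

In this section $b$ and $c$ are bases of $x$.

\subsection{Determinacy}

\begin{Lem}\label{det}
The traces from $b$ to $c$ have the following properties.
\begin{enumerate}
\item Two traces with the same first $k$ inputs have the same first $k$
outputs.
\item Inputs can be chosen freely. Every query on $b$ is the first input
of a trace. If the $k$-th output of a trace is a port $(e,t,p)$, then its
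first $k$ inputs, followed by any query on $e\,t$, are again the first
inputs of a trace.
\item Every succession of such choices is finite.
\end{enumerate}
\end{Lem}

\begin{pf}
We prove~1 by induction on $k$. After $k-1$ steps the two traces are at
the same term. Reverse the remainder of one and append the remainder of
the other. If the $k$-th outputs differ, the result is a trace from $c$ to
$c$ that contradicts proposition~\ref{rigid}.1.

For~2 and~3, the chosen inputs and the ports that answer them form a
reduced path from some $b\cdot q$, finite or infinite. Put it in a sheet.
By proposition~\ref{rigid}.2 the sheet has a node labelled $c\cdot q'$,
and the shortest route to that node is a trace $P$ with first input $q$.
As long as $P$ has followed the given path and that path continues, $P$
uses the same departure port, by~1. In a sheet this port determines the
next edge. So the given path is an initial segment of $P$.
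\end{pf}

\begin{Cor}\label{max}
If $b$ and $(b,d)$ are both bases of $x$, then $d$ is empty.
\end{Cor}

\begin{pf}
Otherwise some trace from $(b,d)$ to $b$ starts in $d$. It is also a trace
from $(b,d)$ to itself, and it contradicts proposition~\ref{rigid}.1.
\end{pf}

\subsection{Generic traces}

Let $V$ consist of the variables of $x$, $\FV(b)$ and $\FV(c)$.

\begin{Def}[generic trace]
A trace $P$ from $b$ to $c$ is \textbf{generic} if $\inp(P)$ is a list of
distinct variables outside $V$.
\end{Def}

\begin{Lem}\label{gen}
Every free variable of the $k$-th output of a generic trace belongs to $V$
or to one of the first $k$ inputs. Up to renaming of the input variables,
there are finitely many generic traces from $b$ to $c$.
\end{Lem}

\begin{pf}
If some other variable were free in the $k$-th output, exchanging it with
a new variable would contradict lemma~\ref{det}.1. By the same item, a
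generic trace is determined up to renaming by the indices of its inputs.
The initial segments of these sequences of indices form a finitely
branching tree. It has no infinite branch by lemma~\ref{det}.3, so it is
finite.
\end{pf}

\begin{Prop}\label{rev}
Let $P$ be a generic trace from $b$ to $c$. There are a generic trace $Q$
from $c$ to $b$ and a substitution $\theta$ on $\inp(Q)$ such that
$Q\theta=P^{-1}$. Moreover, $\out(P)$ is a basis of $\inp(P)$.
\end{Prop}

We prove this in appendix~\ref{apprev}.

\subsection{Descent}\label{descent}

Proposition~\ref{rev} leads from one basis to another. The types involved
may grow, and we have no normal forms whose size could decrease. The
process nevertheless stops.

\begin{Prop}\label{wf}
There is no infinite sequence $(x^k,b^k,P^k)_{k\geq0}$ in which $b^k$ is a
basis of $x^k$, $P^k$ is a generic trace from $x^k$ to $b^k$,
$x^{k+1}=\inp(P^k)$ and $b^{k+1}=\out(P^k)$.
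\end{Prop}

\begin{pf}
Suppose there is one. Put the traces $P^k$ in pairwise disjoint sheets,
with $P^k$ going from $u_k$ to $u'_k$. We use the model built on these
sheets in which exactly the nodes $u_k$ are marked.

Define points $\xi_k\in|x^k|$ simultaneously: $\xi_k$ is the entry point
of $P^k$ whose only child is $\xi_{k+1}$. These infinite trees are points,
since all their nodes are marked. Let $\xi'_k\in|b^k|$ be the partner of
$\xi_k$.

Apply lemma~\ref{trans} to $P^k$ and $\xi_k$, with $E=x^k{:}[\xi_k]$ and
$F=x^{k+1}{:}[\xi_{k+1}]$. The resulting environment $E'$ is non-empty by
lemma~\ref{bij}. It mentions no variable of $x^{k+1}$, because these are
not free in $b^k$. So $E'=E$ and $F'=F$. The first equality shows that the
exit point is $\xi'_k$, whose node is therefore $u'_k$. The second shows
that the partner $\xi'_{k+1}$ of $\xi_{k+1}$ is a child of $\xi'_k$.

Thus $\xi'_0,\xi'_1,\dots$ is an infinite branch of a point. For all large
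$k$ the node $u'_k$ is then marked, so $u'_k=u_k$ and $P^k$ has length
$0$. For such $k$, the list $x^{k+1}$ is the argument of a single query on
$x^k$. The largest size of a type in $x^k$ therefore decreases strictly
from some $k$ on, although no $x^k$ is empty. This is impossible.
\end{pf}

\section{Isomorphisms}

\subsection{Recovering a basis from its traces}

\begin{Def}[admissible class]
A class $\G$ of invertible maps is \textbf{admissible} if:
\begin{itemize}
\item it contains the permutations of lists, and is closed under
composition, inverse and juxtaposition $(a,a')\mapsto(\varphi(a),\psi(a'))$;
\item it has the \textbf{splitting property}: if $\varphi\in\G$ and
$\varphi(a,a')=(r,s)$, where $(a,a')$ is a list of variables and no
variable of $a'$ is free in $r$, then there are
$\varphi_1,\varphi_2\in\G$ and a list $d$ with $\varphi_1(a)=(r,d)$ and
$\varphi_2(d,a')=s$.
\end{itemize}
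\end{Def}

\begin{Def}[elementary map]
The \textbf{elementary maps} over $\G$ are:
\begin{itemize}
\item[(E1)] the permutations;
\item[(E2)] the maps $(w,c^2)\mapsto(\lambda y.w\,\varphi(y),c^2)$, where
$w$ is a single component and $\varphi\in\G$;
\item[(E3)] the maps $(c^1,c^2)\mapsto(\lambda v.e(c^1v),c^2)$, where $e$
is a constant and $v$ is a possibly empty list of variables.
\end{itemize}
We write $\G^+$ for the class of their finite composites.
\end{Def}

\begin{Def}[close bases]
Two bases $b$ and $c$ of $x$ are \textbf{$\G$-close} if, for every generic
trace $P$ from $b$ to $c$, there is $\varphi\in\G$ with
$\out(P)=\varphi(\inp(P))$.
\end{Def}

For admissible $\G$ this relation is symmetric. Indeed, with the notation
of proposition~\ref{rev}, applying $\theta$ to $\out(Q)=\varphi(\inp(Q))$
gives $\out(P)=\varphi^{-1}(\inp(P))$ up to order.

\begin{Prop}\label{peel}
Let $\G$ be admissible.
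\begin{enumerate}
\item If $b$ and $c$ are $\G$-close, then $b=\varphi(c)$ for some
$\varphi\in\G^+$.
\item $\G^+$ is admissible.
\end{enumerate}
\end{Prop}

We prove this in appendix~\ref{apppeel}.

\subsection{Characterisation of invertible terms}

\begin{Th}\label{main}
For every set $\Sigma$ of equations, the invertible terms of $\ls$, open
or closed, are exactly the structural terms.
\end{Th}

\begin{pf}
Let $\G_0$ be the class of permutations, which is admissible, and let
$\G_{n+1}=\G_n^+$. These classes increase, and they are admissible by
proposition~\ref{peel}. Their union $\G$ is therefore admissible, and
$\G^+=\G$.

Elementary maps send non-empty lists to non-empty lists. Up to canonical
terms, (E2) is $(\varphi\Rightarrow\I)\times\I$ and (E3) is
$(\I\Rightarrow e)\times\I$, with the evident simplifications when a list
is empty. By induction on $n$, every map of $\G_n$ between non-empty lists
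is structural.

Say that a basis $b$ of $x$ is \textit{bad} if it is not $\varphi(x)$ for
any $\varphi\in\G$. If $b$ is bad, then $x$ and $b$ are not $\G$-close, by
proposition~\ref{peel}.1. By proposition~\ref{rev}, there is then a generic
trace $P$ from $x$ to $b$ such that $\out(P)$ is a bad basis of $\inp(P)$.
Repeating this contradicts proposition~\ref{wf}. So no basis is bad.

Now let $f:A\to B$ be invertible. After composing with structural terms,
we may assume that $A$ and $B$ are products of product-free types. For a
list $x:A$ of new variables, $fx$ is a basis of $x$. Hence $fx=\varphi(x)$
with $\varphi\in\G$, and $f$ is structural.
\end{pf}

\begin{Th}\label{untyped}
For an untyped term $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is invertible in $\lsp$;
\item $M$ is equal to a term built from $\I$ and the canonical terms by
$\circ$, $\times$ and $\Rightarrow$;
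\item $M$ is equal to a composite of erasures of isomorphisms of the
simply typed $\lambda$-calculus with products.
\end{enumerate}
\end{Th}

\begin{pf}
We use the translations of section~\ref{calc}. If $N$ is an inverse of
$M$, then $\mathsf{app}\,N^*$ is an inverse of $\mathsf{app}\,M^*:U\to U$.
By theorem~\ref{main} the term $\mathsf{app}\,M^*$ is structural, and
erasure gives~2.

The operation $\times$ commutes with composition. So does $\Rightarrow$,
contravariantly in its first argument. Also
$\I\times\I=(\I\Rightarrow\I)=\I$. A term as in~2 is therefore a composite
of terms, each built by $\times$ and $\Rightarrow$ from identities and one
canonical term. Each of these is the erasure of a simply typed
isomorphism, which gives~3. Finally, 3 implies~1 because erasure preserves
conversion.
\end{pf}

\subsection{Characterisation of isomorphic types}

\begin{Th}\label{complete}
For every set $\Sigma$ of equations and all types $A$ and $B$, the
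following are equivalent:
\begin{enumerate}
\item $A$ and $B$ are related by the least congruence that contains
$\Sigma$ and all instances of the four equations of the introduction;
\item in every cartesian closed category, every interpretation of the
atoms that makes the two sides of each equation of $\Sigma$ isomorphic
makes $A$ and $B$ isomorphic;
\item there is an invertible term of type $A\to B$ in $\ls$.
\end{enumerate}
\end{Th}

\begin{pf}
Clearly 1 implies 2, and 3 implies 1 by theorem~\ref{main}. Let
$\mathcal C_\Sigma$ be the category of contexts of $\ls$. Its objects are
the finite lists of types, and its morphisms are the lists of terms in the
variables of the source, up to conversion. It is cartesian closed. If each
atom is interpreted by itself, every type is interpreted by an object
isomorphic to the corresponding one-element list. The constants provide
the isomorphisms of $\Sigma$. So 2 implies 3.
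\end{pf}

\begin{Cor}
Every algebra $(S,\times,\to)$ that satisfies the four equations is
isomorphic to the algebra of isomorphism classes of non-terminal objects
of a cartesian closed category.
\end{Cor}

\begin{pf}
Take an atom $X_s$ for each $s\in S$. Let $\Sigma$ consist of the equations
$X_s\times X_t\simeq X_{s\times t}$ and $X_s\to X_t\simeq X_{s\to t}$. The
quotient of the types by the congruence of theorem~\ref{complete} is $S$.
In $\mathcal C_\Sigma$ the empty list is terminal. Every other object is
isomorphic to a single type, and is not terminal because distinct
variables are not convertible.
\end{pf}

\begin{Cor}
Let $n,m\geq1$. In the untyped $\lambda\beta\eta$-calculus extended with
surjective $n$-tuples, surjective $m$-tuples are definable if and only if
$m-1$ is a multiple of $n-1$.
\end{Cor}

\begin{pf}
Nesting tuples shows that the condition is sufficient. Conversely,
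translating as in section~\ref{calc}, a definition gives an isomorphism
$U\simeq U^m$ in $\ls$ for $\Sigma=\{U\simeq U\to U,\ U\simeq U^n\}$.
Interpret types in $\mathbb Z/(n-1)\mathbb Z$ by $U=1$, $s\times t=s+t$ and
$(s\to t)=t$. This satisfies $\Sigma$ and the four equations. By
theorem~\ref{complete}, $m=1$ in this group.
\end{pf}

The case $n=1$, $m=2$ contains Barendregt's theorem that surjective
pairing is not $\lambda$-definable~\cite{barendregt}.

\section*{Conclusion}

Postulating isomorphisms between types built with $\to$ and $\times$
creates only structural invertible terms, even when the resulting calculus
is neither normalising nor confluent. For $\lsp$, this gives generators of
the group of invertible terms. We have not determined the relations
between them.

Our types have no terminal object $1$, and lemma~\ref{sheet} uses this.
Some restriction is necessary. In every cartesian closed category,
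$X\times Y\simeq1$ implies $X\simeq1$. But the algebra $\mathbb Z$, with
$s\times t=s+t$, $(s\to t)=t$ and unit $0$, satisfies the four equations
and the usual laws for the unit, and refutes this implication. Hypotheses
that make a type terminal thus need further rules, which we leave open.

\begin{thebibliography}{99}\small

\bibitem{alt} T.~Altenkirch. Hereditary permutations for simple types
revisited: a baby case for University Algebra. arXiv:2611.26507, 2026.

\bibitem{barendregt} H.~Barendregt. Pairing without conventional
restraints. \textit{Z. Math. Logik Grundlagen Math.} 20, 1974.

\bibitem{bergman} G.~M. Bergman. Coproducts and some universal ring
constructions. \textit{Trans. Amer. Math. Soc.} 200, 1974.

\bibitem{bk} J.~A. Bergstra and J.~W. Klop. Invertible terms in the lambda
calculus. \textit{Theoret. Comput. Sci.} 11, 1980.

\bibitem{blass} A.~Blass. Seven trees in one. \textit{J. Pure Appl.
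Algebra} 103, 1995.

\bibitem{bdl} K.~Bruce, R.~Di Cosmo and G.~Longo. Provable isomorphisms of
types. \textit{Math. Structures Comput. Sci.} 2, 1992.

\bibitem{bdms} A.~Bucciarelli, A.~De Faveri, G.~Manzonetto and A.~Salibra.
Groups and inverse semigroups in lambda calculus. In \textit{FSCD}, 2026.
arXiv:2602.05654.

\bibitem{bem} A.~Bucciarelli, T.~Ehrhard and G.~Manzonetto. Not enough
points is enough. In \textit{CSL}, 2007.

\bibitem{dezani} M.~Dezani-Ciancaglini. Characterization of normal forms
possessing inverse in the $\lambda$-$\beta$-$\eta$-calculus.
\textit{Theoret. Comput. Sci.} 2, 1976.

\bibitem{dicosmo} R.~Di Cosmo. \textit{Isomorphisms of Types: from
$\lambda$-calculus to Information Retrieval and Language Design}.
Birkh\"auser, 1995.

\bibitem{dp} K.~Do\v{s}en and Z.~Petri\'c. Cartesian isomorphisms are
symmetric monoidal: a justification of linear logic. \textit{J. Symbolic
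Logic} 64, 1999.

\bibitem{fiore} M.~Fiore. Isomorphisms of generic recursive polynomial
types. In \textit{POPL}, 2004.

\bibitem{gates} R.~Gates. On the generic solution to $P(X)\cong X$ in
distributive categories. \textit{J. Pure Appl. Algebra} 125, 1998.

\bibitem{higman} G.~Higman. \textit{Finitely Presented Infinite Simple
Groups}. Australian National University, 1974.

\bibitem{klop} J.~W. Klop. \textit{Combinatory Reduction Systems}. PhD
thesis, Utrecht, 1980.

\bibitem{ls} J.~Lambek and P.~J. Scott. \textit{Introduction to Higher
Order Categorical Logic}. Cambridge University Press, 1986.

\bibitem{lataillade} J.~de Lataillade. Curry-style type isomorphisms and
game semantics. arXiv:0705.4228, 2007.

\bibitem{laurent} O.~Laurent. Classical isomorphisms of types.
\textit{Math. Structures Comput. Sci.} 15, 2005.

\bibitem{soloviev} S.~V. Soloviev. The category of finite sets and
Cartesian closed categories. \textit{J. Soviet Math.} 22, 1983.

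\bibitem{statman} R.~Statman. On Cartesian monoids. In \textit{CSL '96},
LNCS 1258, 1997.

\bibitem{stovring} K.~St{\o}vring. Extending the extensional lambda
calculus with surjective pairing is conservative. \textit{Log. Methods
Comput. Sci.} 2(2:1), 2006.

\bibitem{vrijer} R.~de Vrijer. Extending the lambda calculus with
surjective pairing is conservative. In \textit{LICS}, 1989.

\end{thebibliography}

\appendix

\section{Generic traces can be reversed}\label{apprev}

We prove proposition~\ref{rev}. Let $P$ have inputs
$(j_0,y_0),\dots,(j_n,y_n)$, and put $y=\inp(P)$. Place $P$ in a sheet,
with nodes $u_0,\dots,u_n$.

\subsection*{Construction of $Q$}

Using lemma~\ref{det}, we choose the inputs of $Q$ one at a time. Their
arguments are new variables outside $V$ and $y$. At the same time we
define $\theta$ on these variables, so that $Q\theta$ describes a walk in
the sheet starting at $u_n$. The walk is allowed to turn back.

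If the last output of $P$ is $(i,s)$, the first input of $Q$ is $(i,z_0)$,
and $z_0\theta=s$. Suppose that the walk has reached a node $u$ and that
the next output of $Q$ is a port $\pi$. Then $\pi\theta$ is a port at the
label of $u$, and we follow the edge that carries it. If the other port of
this edge has the query $(i',s')$, the next input is $(i',z')$, and
$z'\theta=s'$. By lemma~\ref{gen}, this extension of $\theta$ does not
affect the earlier steps.

The process stops at some node $u$, with a last output $q$. The label of
$u$ is $b\cdot q\theta$. By proposition~\ref{rigid}.1, $u=u_0$ and
$q\theta=(j_0,y_0)$. Put $z=\inp(Q)$ and $R=Q^{-1}$. Then $R$ is a trace
from $b$ to $c$, and $R\theta$ describes a walk starting at $u_0$.

\subsection*{Comparison with $P$}

We show the following by induction on $k\leq n$: the trace $R$ has at
least $k$ steps, the first $k$ steps of the walk $R\theta$ are those of
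$P$, and the first $k+1$ inputs of $R$ are $(j_l,s_l)$ with
$s_l\theta=y_l$. The case $k=0$ has just been established.

Assume the statement for $k$, and let $\kappa=[s_0/y_0,\dots,s_k/y_k]$. No
variable of $z$ is free in $P$, so $(P\kappa)\theta=P$. Hence $P\kappa$ is
reduced, and it is a trace from $b$ to $c$. It has the same first $k+1$
inputs as $R$, and so the same first $k+1$ outputs.

If $k<n$, the $(k+1)$-th output of $R$ is therefore a port, and $\theta$
sends it to the $(k+1)$-th output of $P$. The walk $R\theta$ thus leaves
$u_k$ by the same edge as $P$. This gives the statement for $k+1$.

For $k=n$ we obtain $P\kappa=R$. Then $R\theta=P$, that is,
$Q\theta=P^{-1}$.

Finally, put $r=\out(P)$ and $g=\inp(R)$, and order $z$ as $\out(R)$. Then
$\theta=[r/z]$ and $\kappa=[g/y]$. The equalities $R\theta=P$ and
$P\kappa=R$ give $g[r/z]=y$ and $r[g/y]=z$. By lemma~\ref{gen}, no
variable of $y$ is free in $g$ and no variable of $z$ is free in $r$. So
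$r$ is a basis of $y$.\hfill$\Box$

\section{Proof of proposition~\ref{peel}}\label{apppeel}

Throughout, $\G$ is admissible and $b,c$ are bases of $x$. Elementary maps
do not change the set $V$ used in the definition of generic traces.

\subsection*{Cancellation}

\begin{Lem}\label{cancel}
If $\varphi\in\G$ and $\varphi(a,a')=(a,s)$, where $(a,a')$ is a list of
variables, then $s=\psi(a')$ for some $\psi\in\G$.
\end{Lem}

\begin{pf}
Splitting gives $\varphi_1(a)=(a,d)$ and $\varphi_2(d,a')=s$. The list $d$
is empty by corollary~\ref{max}.
\end{pf}

\subsection*{Elementary changes of basis}

\begin{Lem}\label{change}
If $b$ and $c$ are $\G$-close, and $c'$ is the image of $c$ by an
elementary map, then $b$ and $c'$ are $\G$-close.
\end{Lem}

\begin{pf}
To each generic trace $P'$ from $b$ to $c'$ we associate a generic trace
$P$ from $b$ to $c$. For (E1) and (E2) we keep the same path and inputs.
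The last argument either is unchanged or is transformed by $\varphi\in\G$,
and the conclusion follows.

For (E3), let $c=(c^1,c^2)$ and $c'=(\lambda v.e(c^1v),c^2)$. There are
three cases.

\smallskip\noindent(i) $P'$ ends in $c^2$. Then $P$ has the same path and
the same arguments.

\smallskip
Otherwise $P'$ ends in the $k$-th component of $\lambda v.e(c^1v)$, with
an argument $(d,r)$ where $d$ has the type of $v$. Then
$\pi=(\bar e,e(c^1d),(k,r))$ is a port at the last term of $P'$.

\smallskip\noindent(ii) $P'$ has length $0$, or its last arrival port is
not $\pi$. Append the step from $\pi$ to $(e,c^1d,(1,y'))$, where $y'$ is a
list of new variables. This gives a generic trace $P$ to $c$, with last
argument $(d,y')$. Up to order, $\inp(P)=(\inp(P'),y')$ and
$\out(P)=(\out(P'),y')$. We conclude by lemma~\ref{cancel}.

\smallskip\noindent(iii) The last arrival port of $P'$ is $\pi$. Then $r$
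is the last list of input variables, and the last departure port has the
form $(e,c^1d,(l,r'))$. Removing the last step gives a generic trace $P$
that ends in $c^1_l$ with argument $(d,r')$. Up to order,
$\inp(P')=(\inp(P),r)$ and $\out(P')=(\out(P),r)$. We conclude by closure
under juxtaposition.
\end{pf}

By proposition~\ref{rigid}.1, every basis is $\G$-close to itself. So $b$
and $\varphi(b)$ are $\G$-close for every $\varphi\in\G^+$.

\subsection*{Shortening the traces}

\begin{Lem}\label{short}
Let $b$ and $c=(c^1,c^2)$ be $\G$-close. Let $b^1$ be a sublist of $b$ such
that every generic trace from $b$ to $c$ that starts in $b^1$ ends in
$c^1$. Then $\varphi(c^1)=(b^1,d)$ for some $\varphi\in\G^+$ and some list
$d$.
\end{Lem}

\begin{pf}
We argue by induction on the sum of the lengths of the generic traces that
start in $b^1$, counted up to renaming. This sum is finite by
lemma~\ref{gen}.

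If the sum is $0$, each component $b_j$ of $b^1$ satisfies
$b_j\,y=c_{h(j)}\,\varphi_j(y)$, with $\varphi_j\in\G$ and $c_{h(j)}$ in
$c^1$. If $h(j)=h(j')$, then
$b_j\,\varphi_j^{-1}(z)=b_{j'}\,\varphi_{j'}^{-1}(z)$, so $j=j'$ by
proposition~\ref{rigid}.1. Thus $h$ is injective, and maps (E1) and (E2)
suffice.

\medskip

Otherwise, take a generic trace of maximal length $n\geq1$ among those
that start in $b^1$. Write its last departure port as $(\bar e,e\,t,p)$,
with $t=(t_1,\dots,t_m)$. Let $y$ collect the arguments of its first $n$
inputs, and $r$ those of its first $n$ outputs. For $1\leq k\leq m$,
lemma~\ref{det} gives a generic trace $P_k$ with the same first $n$ inputs
and with next input $(k,y'_k)$. By maximality $P_k$ has length $n$, so it
ends with an equality
$$t_k\,y'_k=c_{h(k)}\,s_k,$$
where $c_{h(k)}$ is in $c^1$. No variable of $y'_k$ is free in $r$ or $t$.

Some map of $\G$ sends $(y,y'_k)$ to $(r,s_k)$. Splitting it gives
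$\chi_k,\chi'_k\in\G$ with $\chi_k(y)=(r,d_k)$ and
$\chi'_k(d_k,y'_k)=s_k$. The map $\chi_k\circ\chi_1^{-1}$ preserves its
first block. By lemma~\ref{cancel}, $d_k$ is the image of $d_1$ by a map of
$\G$. Hence $s_k=\varphi_k(d_1,y'_k)$ for some $\varphi_k\in\G$. Define
$$\hat c_k=\lambda v\,y'_k.\;c_{h(k)}\,\varphi_k(v,y'_k)\qquad\qquad
\hat c=(\hat c_1,\dots,\hat c_m).$$
Then $t=\hat c\,d_1$.

\medskip

\noindent\textit{Claim. If a generic trace from $b$ to $c$ has last output
$(h(k),\varphi_k(d',r'))$, then it has positive length and its last
arrival port is $(e,\hat c\,d',(k,r'))$.}

\smallskip

Let $z$ be a list of new variables. Let $\pi$ be the first output of the
traces from $c$ to $b$ whose first input is $(h(k),z)$. Its free variables
lie in $V$ and $z$. By proposition~\ref{rev}, if a generic trace $P$ from
$b$ to $c$ has last output $(h(k),s)$, then the first output of $P^{-1}$ is
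$\pi[s/z]$. For $P=P_k$, this shows that $\pi$ is a port and that
$$\pi[\varphi_k(d_1,y'_k)/z]=(e,\hat c\,d_1,(k,y'_k)).$$
Now substitute $\chi_1^{-1}(r,d')$ for $y$ and $r'$ for $y'_k$,
simultaneously. This fixes $V$ and sends $d_1$ to $d'$. We obtain
$\pi[\varphi_k(d',r')/z]=(e,\hat c\,d',(k,r'))$, which proves the claim.

\medskip

The port $\pi$ depends only on $h(k)$, and its query has index $k$. So $h$
is injective. Using (E1) and (E2), we can therefore replace
$c_{h(1)},\dots,c_{h(m)}$ by $\hat c$. This does not change the paths of
the generic traces. We then use (E3) to replace $\hat c$ by
$\lambda v.e(\hat c\,v)$. These maps act on $c^1$ only, and the new basis
is $\G$-close to $b$.

Consider the three cases in the proof of lemma~\ref{change} for this last
map. Case (iii) cannot occur. Indeed, by the claim, the last departure
port of $P'$ would equal the preceding arrival port, and $P'$ would not be
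reduced. So the correspondence $P'\mapsto P$ is injective up to renaming,
and $P'$ is never longer than $P$. It is strictly shorter when $P'$ is
$P_1$ with its last step removed. Moreover, the generic traces that start
in $b^1$ still do not end in $c^2$. The induction hypothesis applies.
\end{pf}

\subsection*{End of the proof}

If $b$ and $c$ are $\G$-close, lemma~\ref{short} with $b^1=b$ and $c^1=c$
gives $\varphi(c)=(b,d)$. The list $d$ is empty by corollary~\ref{max}.
This proves the first item of proposition~\ref{peel}.

The inverse of an elementary map is elementary, and so is its
juxtaposition with an identity on the right. Hence $\G^+$ has the required
closure properties, and only splitting remains to be checked.

Let $\varphi\in\G^+$, let $x=(a,a')$, and let $b=\varphi(x)=(r,s)$, with no
variable of $a'$ free in $r$. The bases $b$ and $x$ are $\G$-close. By
proposition~\ref{rigid}.3, every trace from $b$ to $x$ that starts in $r$
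ends in $a$. So lemma~\ref{short} gives $\varphi_1\in\G^+$ with
$\varphi_1(a)=(r,d)$.

The basis $c=(r,d,a')$ is $\G$-close to $b$ by lemma~\ref{change}. A trace
from $b$ to $c$ that starts in $s$ cannot end in $r$, by
proposition~\ref{rigid}.1 applied to $b$. So lemma~\ref{short} gives
$\varphi_2\in\G^+$ with $\varphi_2(d,a')=(s,d')$. Both $(r,s)$ and
$(r,s,d')$ are bases of $x$, so $d'$ is empty.\hfill$\Box$

\end{document}
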